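\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Lmot}{\mathrm{L}_{\mathrm{mot}}}
\newcommand{\LNis}{\mathrm{L}_{\mathrm{Nis}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\ini}{in}

\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
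\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title[Non-termination of $\A^1$-localization]{Non-termination of $\A^1$-localization\\ for a smooth projective variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over any field, we construct a smooth projective variety whose iterated sheaves of naive $\A^1$-connected components never stabilize, answering a question of Balwe, Hogadi and Sawant. The Morel-Voevodsky localization of this variety takes infinitely many steps, and a single stalk of it has every nonempty finite homotopy type as a retract.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Naive $\A^1$-connected components}
Let $k$ be a field and let $\cF$ be a Nisnevich sheaf of sets on smooth $k$-schemes. Two elements of $\cF(U)$ are \emph{naively homotopic} if they are the restrictions at $0$ and $1$ of an element of $\cF(\A^1\times U)$. The \emph{sheaf of naive $\A^1$-connected components} $\cS(\cF)$, studied by Asok-Morel (\cite{AM}), is the sheaf associated with the presheaf
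\begin{align}
\label{eq:Spre}
U\mapsto\operatorname{coeq}\left(\cF(\A^1\times U)\rightrightarrows\cF(U)\right).
\end{align}
Sheafification may create new homotopies, so $\cS(\cF)$ need not be $\A^1$-invariant. Repeating the construction gives a tower of epimorphisms
\begin{align}
\label{eq:tower}
\cF\to\cS(\cF)\to\cS^2(\cF)\to\cS^3(\cF)\to\cdots
\end{align}
whose colimit is the universal $\A^1$-invariant quotient of $\cF$ (\cite[\S2]{BHS}). We say that the tower \textbf{stabilizes} if one of its arrows is an isomorphism, in which case so are all the later ones.

\subsection{Termination in motivic homotopy}
The same alternation underlies unstable motivic homotopy theory. Let $\Sing$ be the singular construction and let $\LNis$ be Nisnevich sheafification. By Morel-Voevodsky (\cite[\S3.2]{MV}), the motivic localization functor is given by
\begin{align}
\label{eq:Lmot}
\Lmot=\colim_n\Phi^n,\qquad\Phi=\LNis\circ\Sing.
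\end{align}
This colimit is a basic obstacle to computing with $\Lmot$, and it is natural to hope that for a given variety finitely many steps suffice. For connected components, the problem was raised by Balwe-Hogadi-Sawant (\cite[\S2]{BHS}, see also \cite{BRS}):
\begin{question}
\label{q:BHS}
Let $X$ be a scheme of finite type over $k$. Does the tower $(\cS^n(X))_{n\geqslant0}$ stabilize?
\end{question}
Earlier work on the length of these two processes includes the following:
\begin{itemize}
\item
Balwe-Hogadi-Sawant: if $X$ is proper, the sheaves $\cS^n(X)$ for $n\geqslant1$ have the same sections over fields; there is a smooth proper complex variety with $\cS(X)\ne\cS^2(X)$ (\cite{BHS})
\item
Balwe-Sawant: for an anisotropic semisimple group $G$, the sheaves $\cS(G)$ and $\cS^2(G)$ can differ over a field (\cite{BS})
\item
Asok-Hoyois-Wendt: $\Phi X\simeq\Lmot X$ for many groups and homogeneous spaces, such as $\mathrm{SL}_n$ and the split affine quadrics (\cite{AHW})
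\item
Balwe-Rani-Sawant: for each $n$, there is a sheaf whose tower does not stabilize before the $n$-th stage (\cite{BRS})
\item
Gupta: for each $n$, there is a variety $X_n$ with $\cS^n(X_n)\ne\cS^{n+1}(X_n)$ and $\cS^{n+2}(X_n)=*$ (\cite{Gup})
\end{itemize}
In the last two results the example changes with $n$. They rule out a uniform bound, but do not decide Question~\ref{q:BHS}.

Our main theorem gives a negative answer over every field, already for a smooth projective variety and at one fixed stalk. Let $R$ be the henselization of $\A^5_k$ at the origin.
\begin{theorem}
\label{thm:main}
Let $k$ be a field. There is a smooth projective geometrically integral $k$-variety $X$ of dimension $10$ such that, for every $n\geqslant0$:
\begin{enumerate}
\item
The map $\cS^n(X)(R)\to\cS^{n+1}(X)(R)$ is not injective.
\item
The map $(\Phi^nX)(R)\to(\Lmot X)(R)$ is not injective on $\pi_0$. In particular $\Phi^nX$ is not $\A^1$-invariant.
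\end{enumerate}
\end{theorem}
The reason is that $X$ has a universality property, of the kind known for singularities of moduli spaces as Murphy's law (\cite{Vak}):
\begin{theorem}
\label{thm:univ}
Let $k$ be a field. There is a smooth projective geometrically integral $k$-variety $X$ of dimension $10$ with the following property. For every affine $k$-scheme $W$ of finite type with a rational point, there is a map $s:W(k)\to X(R)$ such that
\begin{enumerate}
\item
For every $n\geqslant0$, $s$ induces an injection $\cS^n(W)(k)\to\cS^n(X)(R)$.
\item
The map $s$ extends to a map $(\Lmot W)(k)\to(\Lmot X)(R)$ which has a left inverse up to homotopy.
\end{enumerate}
\end{theorem}
No condition is imposed on the singularities of $W$. Applying the theorem to unions of faces of an algebraic simplex, we obtain:
\begin{corollary}
\label{cor:CW}
Let $X$ be as in Theorem~\ref{thm:univ}. Every nonempty finite CW complex is a homotopy retract of $(\Lmot X)(R)$. In particular, every finitely presented group is a retract of $\pi_1((\Lmot X)(R),x)$ for some $x\in X(R)$.
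\end{corollary}

\subsection{Proof strategy}
In Lemma~\ref{lm:Wn} we write down $\A^1$-contractible affine schemes $W_n$, each with two rational points which are first identified in $\cS^n(W_n)$. This reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:univ}. The task is then to fit all affine schemes, of unbounded dimension, into one stalk of one variety.

To do so we consider the equation
\begin{align}
\label{eq:univ}
b_0uv+b_1w_1+b_2w_2+b_3w_3+b_4=0
\end{align}
with coefficients $b_0,\cdots,b_4$ and unknowns $u,v,w_1,w_2,w_3$. Given $W$, we choose the coefficients in $R$ so that $W$ becomes a retract of the space of solutions. The three linear terms serve to impose any number of linear conditions on the initial form of $uv$ (Lemma~\ref{lm:three}). Here we use the device of encoding an arbitrary ideal in an ideal with three generators, which goes back to Burch and Kohn (\cite{Bur}, \cite{Koh}; compare the ideals of \cite{McC}). Linear conditions on the initial form of $uv$ are quadratic conditions on those of $u$ and $v$, and these suffice to cut out $W$ (Lemma~\ref{lm:initial}).

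A homotopy could still escape by moving the coefficients, or by sending the unknowns to infinity. We prevent both with an $\A^1$-rigid base and a blowup, two tools which also appear in the examples of \cite{BHS}. In Section~\ref{sec:model} we compactify~\eqref{eq:univ} over a toric variety, and use a torus action to transport the result to a product of elliptic curves, on which the $b_i$ are local parameters. No resolution of singularities is needed beyond the toric case. The retraction onto $W$ depends only on initial forms, and so defines a morphism of sheaves; by Proposition~\ref{prop:retract} it therefore survives any number of iterations.

Altogether, Theorem~\ref{thm:univ} is the combination of Proposition~\ref{prop:retract}, Lemma~\ref{lm:X} and Proposition~\ref{prop:r}. Theorem~\ref{thm:main} and Corollary~\ref{cor:CW} follow from it by Proposition~\ref{prop:red}.

\subsection{AI disclaimer}
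This article, including its proofs, was produced by a large language model.

\section{Notations and preliminaries}

\subsection{}
We fix a field $k$. For a $k$-scheme $S$, let $\Sm_S$ be the category of smooth separated $S$-schemes of finite type, with the Nisnevich topology. A connected object of $\Sm_k$ is an integral scheme. A \emph{space} is a presheaf of $\infty$-groupoids, and sheaves of sets are regarded as discrete spaces. Any $k$-scheme of finite type, smooth or not, is identified with the sheaf it represents on $\Sm_k$. If $\cF$ is a space on $\Sm_k$, then $\cF(R)$ denotes its Nisnevich stalk at the origin of $\A^5_k$.

\subsection{}
Let $S\in\Sm_k$. The functors $\cS$, $\Phi$ and $\Lmot$ are defined on $\Sm_S$ by~\eqref{eq:Spre} and~\eqref{eq:Lmot}, where
\begin{align}
\label{eq:Sing}
(\Sing\cF)(U)=\colim_{[m]\in\Delta^{\mathrm{op}}}\cF(\Delta^m\times U),
\qquad
\Delta^m=\Spec k[\lambda_0,\cdots,\lambda_m]/(\textstyle\sum\lambda_i-1).
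\end{align}
A \emph{motivic space} is an $\A^1$-invariant Nisnevich sheaf of $\infty$-groupoids. The functor $\Lmot$ is left adjoint to the inclusion of motivic spaces into spaces (\cite{MV}), and a map which it inverts is a \emph{motivic equivalence}. Motivic equivalences are stable under colimits. They include $\A^1$-homotopy equivalences, maps inverted by $\LNis$, and the maps $\cF\to\Phi^n\cF$.

\subsection{}
A scheme $B\in\Sm_k$ is \textbf{$\A^1$-rigid} if $B(U)\to B(\A^1\times U)$ is bijective for all $U\in\Sm_k$. Abelian varieties and powers of $\Gm$ are $\A^1$-rigid.

\subsection{}
The two processes~\eqref{eq:tower} and~\eqref{eq:Lmot} are related as follows:
\begin{lemma}
\label{lm:PhiS}
For a sheaf of sets $\cF$, the map $\cF\to\cS^n(\cF)$ factors through $\Phi^n\cF$.
\end{lemma}
\proof
Let $\cG\to\cH$ be a map from a space to a sheaf of sets. The presheaf $\pi_0\Sing\cH$ is the one in~\eqref{eq:Spre}, so we get a map $\Sing\cG\to\Sing\cH\to\cS(\cH)$. Its target is a sheaf, so it extends to $\Phi\cG$. The lemma follows by induction on $n$.
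\endproof

\subsection{}
We call a morphism of sheaves of sets $\cG\to\cH$ \textbf{convex} if it is an epimorphism, and is the projection from a subsheaf $\cG\subset\cH\times\A^r$ with the following property: if $(h,p)$ and $(h,p')$ lie in $\cG(U)$ and $\lambda\in\cO(U)$, then $(h,\lambda p+(1-\lambda)p')$ lies in $\cG(U)$.
\begin{lemma}
\label{lm:convex}
Let $\cG\to\cH$ be a convex morphism. Then it is a motivic equivalence, and any two sections of $\cG$ with the same image in $\cH$ are naively homotopic.
\end{lemma}
\proof
For the second claim, take $\lambda$ to be the coordinate of $\A^1\times U$. For the first, let $\cG_\bullet$ be the \v Cech nerve of $\cG\to\cH$. As this map is an epimorphism, $\colim\cG_\bullet\to\cH$ is inverted by $\LNis$. The diagonals $\cG\to\cG_m$ form a map from the constant simplicial object $\cG$ to $\cG_\bullet$. Each of them is an $\A^1$-homotopy equivalence, because
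\begin{align}
(\lambda;h,p_0,\cdots,p_m)\mapsto\big(h,p_0,\lambda p_1+(1-\lambda)p_0,\cdots,\lambda p_m+(1-\lambda)p_0\big)
\end{align}
deforms $\cG_m$ onto the diagonal. We conclude by passing to the colimit.
\endproof

\section{First reductions}

\subsection{}
We begin with sheaves whose tower has a prescribed finite length; the first such examples are due to Balwe-Rani-Sawant (\cite{BRS}). For $n\geqslant0$, let $\cF_n(U)$ be the set of $(t_1,\cdots,t_n)\in\cO(U)^n$ such that on each connected component of $U$ and for each $1\leqslant i<n$ we have
\begin{align}
\label{eq:Fn}
(t_i\text{ is a unit or }t_{i+1}=0)
\quad\text{and}\quad
(1-t_i\text{ is a unit or }t_{i+1}=1).
\end{align}
This is a subsheaf of $\A^n$. Indeed, being a unit is a local condition, and a function on an integral scheme $U$ which vanishes on a nonempty \'etale $U$-scheme is zero. We have $\cF_0=*$ and $\cF_1=\A^1$.
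\begin{lemma}
\label{lm:Fn}
For $n\geqslant1$, the map $\cF_n\to\cF_{n-1}$ forgetting $t_n$ is convex, and induces an isomorphism $\cS(\cF_n)\simeq\cF_{n-1}$.
\end{lemma}
\proof
This is clear for $n=1$, so let $n\geqslant2$. A section of $\cF_{n-1}$ lifts with $t_n=1$ where $t_{n-1}$ is invertible, and with $t_n=0$ where $1-t_{n-1}$ is invertible. Hence the map is an epimorphism. Once $t_{n-1}$ is fixed, the conditions~\eqref{eq:Fn} on $t_n$ are affine-linear, so the map is convex.

Let $U$ be connected and let $t\in\cF_n(\A^1\times U)$. For $i<n$, the function $t_{i+1}$ cannot be both $0$ and $1$, so one of $t_i$ and $1-t_i$ is a unit on $\A^1\times U$. It follows that $t_i$ is pulled back from $U$. Thus $\cF_n\to\cF_{n-1}$ factors through an epimorphism $\cS(\cF_n)\to\cF_{n-1}$, which is a monomorphism by Lemma~\ref{lm:convex}.
\endproof

\subsection{}
Varieties with arbitrarily long towers were constructed by Gupta (\cite{Gup}). We use the following explicit schemes, which work over any field. For $n\geqslant1$, let $W_n$ be the affine scheme with coordinates $t_1,\cdots,t_n$ and $p_i,q_i$ for $1\leqslant i<n$, defined by
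\begin{align}
\label{eq:Wn}
t_{i+1}(1-t_ip_i)=0,
\qquad
(1-t_{i+1})\big(1-(1-t_i)q_i\big)=0
\qquad(1\leqslant i<n).
\end{align}
Let $a_n\in W_n(k)$ be the point where all $t_i=0$, $p_i=0$, $q_i=1$, and let $a'_n\in W_n(k)$ be the point where all $t_i=1$, $p_i=1$, $q_i=0$.
\begin{lemma}
\label{lm:Wn}
We have $\Lmot W_n\simeq*$. The points $a_n$ and $a_n'$ have different images in $\cS^{n-1}(W_n)(k)$, and the same image in $\cS^n(W_n)(k)$.
\end{lemma}
\proof
For connected $U\in\Sm_k$ the ring $\cO(U)$ is a domain, so $t\in\cO(U)^n$ extends to a solution of~\eqref{eq:Wn} if and only if it satisfies~\eqref{eq:Fn}. We obtain a map $W_n\to\cF_n$ which is surjective on sections over every object of $\Sm_k$. It is convex, since~\eqref{eq:Wn} is affine-linear in $(p,q)$. By Lemmas~\ref{lm:convex} and~\ref{lm:Fn}, all the maps $W_n\to\cF_n\to\cdots\to\cF_0=*$ are motivic equivalences.

Every naive homotopy in $\cF_n$ lifts to $W_n$, and two lifts of the same section are naively homotopic. Therefore $\cS(W_n)\simeq\cS(\cF_n)$, and Lemma~\ref{lm:Fn} gives $\cS^j(W_n)\simeq\cF_{n-j}$ for $1\leqslant j\leqslant n$. In particular $\cS^n(W_n)=*$. Moreover the function $t_1$, which separates $a_n$ from $a_n'$, factors through $\cS^{n-1}(W_n)$.
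\endproof

\begin{proposition}
\label{prop:red}
Theorem~\ref{thm:univ} implies Theorem~\ref{thm:main} and Corollary~\ref{cor:CW}.
\end{proposition}
\proof
Fix $n\geqslant0$. Apply Theorem~\ref{thm:univ} to $W_{n+1}$, and put $x=s(a_{n+1})$ and $x'=s(a'_{n+1})$. By Lemma~\ref{lm:Wn}, $x$ and $x'$ are different in $\cS^n(X)(R)$, but are equal in $\cS^{n+1}(X)(R)$ and in $\pi_0((\Lmot X)(R))$. By Lemma~\ref{lm:PhiS}, they are also different in $\pi_0((\Phi^nX)(R))$. If the sheaf $\Phi^nX$ were $\A^1$-invariant, the map $\Phi^nX\to\Lmot X$ would be an equivalence, which it is not. This proves Theorem~\ref{thm:main}.

For the corollary, it is enough to treat a nonempty finite simplicial complex $K$, say with $N+1$ vertices. Let $W\subset\Delta^N$ be the union of the faces $\Delta^\tau$, where $\tau$ runs through the poset of simplices of $K$. Given a map from a connected $U\in\Sm_k$ to $W$, the set of $\tau$ such that it factors through $\Delta^\tau$ has a least element, because $U$ is integral. Hence $\colim_\tau\Delta^\tau\to W$ is an equivalence on connected schemes, and is inverted by $\LNis$. Each $\Delta^\tau$ is an affine space, so $W$ is motivically equivalent to the constant presheaf $K$.

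The presheaf $U\mapsto K^{\pi_0(U)}$ agrees with the constant one on connected schemes and is $\A^1$-invariant. It satisfies Nisnevich excision, since a dense open immersion of smooth schemes is bijective on $\pi_0$. It is therefore $\Lmot W$, and $(\Lmot W)(k)\simeq K$. So $K$ is a retract of $(\Lmot X)(R)$. For the last claim of the corollary, take $K$ connected with the given fundamental group, and let $x$ be the image of a vertex under $s$.
\endproof

\subsection{}
\label{num:setup}
We now give a criterion for the conclusion of Theorem~\ref{thm:univ}. Let $T\in\Sm_k$ be \'etale over $\A^5_k$, with a rational point $i:o\to T$ above the origin, so that $\cO^h_{T,o}=R$. For $V\in\Sm_T$, write $V_o=V\times_To$. A space $\cF$ on $\Sm_k$ gives two spaces on $\Sm_T$, with a restriction map between them:
\begin{align}
\label{eq:res}
\cF_T\to i_*\cF,
\qquad
\cF_T(V)=\cF(V),
\qquad
(i_*\cF)(V)=\cF(V_o).
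\end{align}
The stalk of $\cF_T$ at $o$ is $\cF(R)$. The stalk of $i_*\cF$ at $o$ is $\cF(k)$, since the \'etale neighborhoods $V$ of $o$ with $V_o=o$ are cofinal.

Let $B$ be an $\A^1$-rigid scheme and let $\beta:T\to B$ be a morphism. For a space $\cG$ on $\Sm_k$ with a map to $B$, and for $V\in\Sm_T$, let $\cG_\beta(V)$ be the fiber of $\cG(V)\to B(V)$ over the composite $V\to T\to B$. Since $B$ is an $\A^1$-invariant sheaf of sets, the map $\cG\to B$ extends uniquely to $\Sing\cG$ and to $\LNis\cG$, and to $\cS(\cG)$ if $\cG$ is a sheaf of sets.
\begin{lemma}
\label{lm:commute}
In the following statements, the ones involving $\cS$ concern sheaves of sets.
\begin{enumerate}
\item
We have $\cS(\cG_\beta)\simeq\cS(\cG)_\beta$ and $\Lmot(\cG_\beta)\simeq(\Lmot\cG)_\beta$, compatibly with the maps from $\cG_\beta$. The same holds for the functor $\cF\mapsto\cF_T$.
\item
The map $i_*\cF\to i_*\cS^n(\cF)$ factors through $\cS^n(i_*\cF)$, and $i_*\Lmot\cF$ is a motivic space.
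\end{enumerate}
\end{lemma}
\proof
\begin{enumerate}
\item
A scheme $V\in\Sm_T$ has the same Nisnevich covers in $\Sm_T$ and in $\Sm_k$, so sheafification commutes with restriction to $\Sm_T$. Sheafification is left exact and $B$ is a sheaf, so it also commutes with $\cG\mapsto\cG_\beta$. Next, we have $B(\Delta^m\times V)=B(V)$ for all $m$. Thus the diagrams in~\eqref{eq:Spre} and~\eqref{eq:Sing}, formed with $\cG$ and $V$, lie over the constant diagram $B(V)$, and their colimits can be computed fiber by fiber. This proves the claim for $\cS$ and for $\Phi$, and then for $\Lmot$ by~\eqref{eq:Lmot}. The functor $\cF\mapsto\cF_T$ is the case $B=\Spec k$.
\item
The functor $V\mapsto V_o$ preserves Nisnevich squares, the empty scheme and products with $\A^1$. Hence $i_*$ preserves sheaves and motivic spaces. For the same reason, the map of sheaves $i_*\cF\to i_*\cS(\cF)$ identifies naively homotopic sections, so it factors through $\cS(i_*\cF)$. The general case follows by induction on $n$.
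\end{enumerate}
\endproof

\begin{proposition}
\label{prop:retract}
In the situation of~\ref{num:setup}, let $X$ be a $B$-scheme of finite type, and let $W$ be a $k$-scheme of finite type with a rational point. Suppose that the restriction map $W_T\to i_*W$ factors as
\begin{align}
\label{eq:sr}
W_T\xrightarrow{\sigma}X_\beta\xrightarrow{r}i_*W.
\end{align}
Then the map $s:W(k)\to W(R)\to X(R)$ induced by $\sigma$ has the two properties listed in Theorem~\ref{thm:univ}.
\end{proposition}
\proof
By Lemma~\ref{lm:commute}, the maps~\eqref{eq:sr} induce maps
\begin{gather}
\cS^n(W)_T\to\cS^n(X)_\beta\to i_*\cS^n(W),\\
(\Lmot W)_T\to(\Lmot X)_\beta\to i_*\Lmot W.
\end{gather}
Each composite agrees with the restriction map~\eqref{eq:res} after precomposition with the map from $W_T$. It is therefore equal to the restriction map: in the first line because $W_T\to\cS^n(W)_T$ is an epimorphism, and in the second, up to homotopy, because $W_T\to(\Lmot W)_T$ is a motivic equivalence and the target is a motivic space. Taking stalks at $o$, we find that the composites
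\begin{gather}
\cS^n(W)(k)\to\cS^n(W)(R)\to\cS^n(X)_{\beta,o}\to\cS^n(W)(k),\\
(\Lmot W)(k)\to(\Lmot W)(R)\to(\Lmot X)_{\beta,o}\to(\Lmot W)(k)
\end{gather}
are the identity. The stalk $\cS^n(X)_{\beta,o}$ is a subset of $\cS^n(X)(R)$, which gives the first property. The stalk $(\Lmot X)_{\beta,o}$ is a fiber of the map from $(\Lmot X)(R)$ to the set $B(R)$, so it is a union of connected components. Sending all other components to a point of $W(k)$ gives the second property.
\endproof

\section{A projective model of the universal equation}
\label{sec:model}

\subsection{}
\label{num:M0}
Let $y$ be the coordinate on $\A^1$, and let $\xi_1,\cdots,\xi_5$ be the coordinates on $\A^5\subset\PP^5$. Let $M_0$ be the blowup of $\A^1\times\PP^5$ at the point $y=\xi_1=\cdots=\xi_5=0$. It is a smooth toric variety, projective over $\A^1$, and we have
\begin{align}
\label{eq:divy}
\operatorname{div}(y)=D+H
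\end{align}
where $D$ is the exceptional divisor and $H$ is the strict transform of $\{0\}\times\PP^5$. Let $\Omega\simeq\A^6$ be the chart of $M_0$ with coordinates $y,\xi_1/y,\cdots,\xi_5/y$, which we rename $y,u,v,w_1,w_2,w_3$. Then $\Omega\cap\{y=0\}=D\setminus H$.

\subsection{}
Consider the monomial map
\begin{align}
\psi=[uv:w_1:w_2:w_3:1]:\Omega\to\PP^4.
\end{align}
The normalization of the closure of its graph in $M_0\times\PP^4$ is a toric variety, projective over $M_0$ and isomorphic to it over $\Omega$. Every toric variety has a projective toric resolution which is an isomorphism over its smooth locus (\cite[Thm. 11.1.9]{CLS}; this is a statement about fans, valid over any field). We obtain a smooth toric variety $M$ with a projective toric morphism $M\to M_0$, which is an isomorphism over $\Omega$, such that $\psi$ extends to a morphism $[\psi_0:\cdots:\psi_4]:M\to\PP^4$.

\subsection{}
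\label{num:Y}
Let $b_0,\cdots,b_4$ be the coordinates on another copy of $\A^5$, and put
\begin{align}
Y=\{b_0\psi_0+\cdots+b_4\psi_4=0\}\subset M\times\A^5.
\end{align}
This is a vector bundle of rank $4$ over $M$, so $Y$ is smooth and geometrically integral of dimension $10$. The morphism $(y,b_0,\cdots,b_4):Y\to\A^6$ is projective. The part of $Y$ above $\Omega$ is the hypersurface~\eqref{eq:univ}.

Let the torus $G=\Gm^6$, with coordinates $(\gamma,\gamma_0,\cdots,\gamma_4)$, act on $\A^6$ by scaling the coordinates, and on $\Omega$ by
\begin{align}
y\mapsto\gamma y,
\qquad
u\mapsto u,
\qquad
v\mapsto\gamma_4\gamma_0^{-1}v,
\qquad
w_j\mapsto\gamma_4\gamma_j^{-1}w_j.
\end{align}
The second action is given by a homomorphism to the torus of $M$, so it extends to $M$. The left side of~\eqref{eq:univ} is multiplied by $\gamma_4$. As $Y$ is the closure of this hypersurface, it is stable under $G$, and $Y\to\A^6$ is equivariant. A torus-invariant divisor on $M$ which is ample over $\A^1$ gives a $G$-linearized line bundle on $Y$ which is ample over $\A^6$.

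\subsection{}
\label{num:X}
We now replace the base $\A^6$ by a projective $\A^1$-rigid one. For this we use the smooth map to $[\A^6/G]$ defined by six transverse divisors, a standard construction of logarithmic geometry (\cite{Ols}; see also \cite[\S4]{Jin}).

Choose an elliptic curve $E$ over $k$. Let $P_1\to E$ be the $\Gm$-torsor of isomorphisms $\cO_E([0])\simeq\cO_E$. The image of the canonical section of $\cO_E([0])$ defines an equivariant function $P_1\to\A^1$. If $e$ is an equation of the divisor $[0]$ on an open subset $E'\subset E$, then over $E'$ this function is
\begin{align}
\label{eq:chart}
E'\times\Gm\to\A^1,\qquad(a,\gamma)\mapsto\gamma e(a).
\end{align}
Its differential $e\,d\gamma+\gamma\,de$ vanishes nowhere, so $P_1\to\A^1$ is smooth. Put $B=E^6$ and $P=P_1^6$, so that $P$ is a $G$-torsor over $B$ with a smooth equivariant map to $\A^6$. We define
\begin{align}
X=(P\times_{\A^6}Y)/G\longrightarrow B.
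\end{align}
Concretely, if $P$ has a section over an open subset $B'\subset B$, then $X|_{B'}=B'\times_{\A^6}Y$, and these pieces are glued by the action of $G$.
\begin{lemma}
\label{lm:X}
The scheme $X$ is smooth, projective and geometrically integral over $k$. It is birational to $E^6\times\PP^4$.
\end{lemma}
\proof
The scheme $P\times_{\A^6}Y$ is smooth over $Y$, hence over $k$. It is a Zariski locally trivial $G$-torsor over $X$, so $X$ is smooth. The morphism $X\to B$ is proper, and the linearized line bundle of~\ref{num:Y} descends to a relatively ample line bundle on $X$. Hence $X$ is projective.

Let $Y_1$ be the fiber of $Y$ over $(1,\cdots,1)\in\A^6$. The preimage in $Y$ of the open orbit of $\A^6$ is a dense open subset $Y^\circ\simeq G\times Y_1$. So $Y_1$ is geometrically integral, and it has the open subset $\{uv+w_1+w_2+w_3+1=0\}\simeq\A^4$. The preimage of $Y^\circ$ in $P\times_{\A^6}Y$ is dense by flatness. Its quotient by $G$ is a dense open subset of $X$ isomorphic to $(E\setminus\{0\})^6\times Y_1$, which gives the remaining claims.
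\endproof

\section{Retraction onto an affine scheme}

\subsection{}
\label{num:Lambda}
Let $W$ be an affine $k$-scheme of finite type with a rational point $a$. Our goal is to construct $T$, $\beta$ and a factorization~\eqref{eq:sr} for the variety $X$ of~\ref{num:X}.

After adding new variables for products of the old ones, we may assume that $W$ is defined by equations of degree at most $2$ in variables $t_0,\cdots,t_{d-1}$, with $d\geqslant1$. Setting $t_d=1$, we write these equations as
\begin{align}
\sum_{0\leqslant j,l\leqslant d}\mu^{\nu}_{jl}\,t_jt_l=0
\end{align}
with $\mu^\nu_{jl}\in k$ and $\nu$ in a finite set. For a $k$-algebra $C$, let $\Lambda(C)$ be the set of forms
\begin{align}
Q=\sum_{0\leqslant j,l\leqslant d}q_{jl}\,x_0^{2d-j-l}x_1^jx_2^l\in C[x_0,x_1,x_2]
\end{align}
whose coefficients satisfy
\begin{align}
\label{eq:Lambda}
q_{dd}=1,
\qquad
q_{jd}=q_{dj}\text{ for all }j,
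\qquad
\sum_{j,l}\mu^\nu_{jl}\,q_{jl}=0\text{ for all }\nu.
\end{align}
For $t\in W(C)$, put
\begin{align}
u_t=\sum_{j=0}^dt_jx_0^{d-j}x_1^j,
\qquad
v_t=\sum_{l=0}^dt_lx_0^{d-l}x_2^l.
\end{align}
Then $u_tv_t\in\Lambda(C)$. In particular $c=u_av_a$ lies in $\Lambda(k)$. The conditions~\eqref{eq:Lambda} are affine-linear, so there are forms $g_0,\cdots,g_m\in k[x_0,x_1,x_2]$ of degree $2d$ such that, for every $C$,
\begin{align}
\label{eq:span}
\Lambda(C)=c+Cg_0+\cdots+Cg_m.
\end{align}
Allowing some $g_j$ to be zero, we assume $m\geqslant1$.

\subsection{}
For a nonzero power series $f$, denote by $\ini(f)$ its nonzero homogeneous part of lowest degree. The next lemma recovers a point of $W$ from a factorization of an element of $\Lambda$.
\begin{lemma}
\label{lm:initial}
Let $C$ be a $k$-algebra which is a domain, and let $f,f'\in C[[x_0,x_1,x_2]]$ be nonzero with $\ini(ff')\in\Lambda(C)$.
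\begin{enumerate}
\item
We have $\ini(f)(0,x_1,x_2)=\varepsilon x_1^{\alpha_1}x_2^{\alpha_2}$ for a unit $\varepsilon\in C^\times$ and a pair of integers $(\alpha_1,\alpha_2)$, which we call the type of $f$.
\item
If $f$ has type $(d,0)$, then $\ini(f)=\varepsilon u_t$ for a unique $t\in W(C)$.
\end{enumerate}
\end{lemma}
\proof
Let $Q=\ini(ff')$. As $C$ is a domain, we have $Q=\ini(f)\ini(f')$. We also have $Q(0,x_1,x_2)=x_1^dx_2^d$, and any factor of this polynomial is a unit times a monomial. This proves the first claim.

Assume that $f$ has type $(d,0)$. Then $\ini(f')(0,x_1,x_2)=\varepsilon^{-1}x_2^d$, and both initial forms have degree $d$. The degree in $x_2$ is $d$ for both $Q$ and $\ini(f')$, so $\ini(f)$ does not involve $x_2$. In the same way $\ini(f')$ does not involve $x_1$. We can therefore write
\begin{align}
\ini(f)=\varepsilon\sum_{j=0}^dt_jx_0^{d-j}x_1^j,
\qquad
\ini(f')=\varepsilon^{-1}\sum_{l=0}^dt'_lx_0^{d-l}x_2^l
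\end{align}
with $t_d=t_d'=1$, and the coefficients of $Q$ are $q_{jl}=t_jt_l'$. The second condition in~\eqref{eq:Lambda} gives $t=t'$, and then the third gives $t\in W(C)$.
\endproof

\subsection{}
We write $x=(x_0,x_1,x_2)$ and $z=(z_1,z_2)$, and take $(x,z)$ as the coordinates of the affine space $\A^5_k$ which defines $R$. We choose the coefficients of~\eqref{eq:univ} to be the following elements of $k[x,z]$:
\begin{gather}
\label{eq:coeff}
\begin{gathered}
b_0=(z_1z_2)^m,
\qquad
b_1=z_1^{m+1},
\qquad
b_2=z_2^{m+1},\\
b_3=\sum_{j=0}^mg_jz_1^jz_2^{m-j},
\qquad
b_4=-c\,(z_1z_2)^m.
\end{gathered}
\end{gather}
Since $m\geqslant1$, they all vanish at the origin.
\begin{lemma}
\label{lm:three}
Let $C$ be a nonzero $k$-algebra, and consider the equation~\eqref{eq:univ} with coefficients~\eqref{eq:coeff}.
\begin{enumerate}
\item
\label{num:three1}
For every $t\in W(C)$, there is a solution in $C[x,z]$ with $u=u_t$ and $v=v_t$.
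\item
\label{num:three2}
For every solution in $C[[x,z]]$, the images $\bar u,\bar v\in C[[x]]$ of $u,v$ modulo $(z)$ satisfy $\bar u\bar v\ne0$ and $\ini(\bar u\bar v)\in\Lambda(C)$.
\end{enumerate}
\end{lemma}
\proof
\begin{enumerate}
\item
By~\eqref{eq:span}, we have $u_tv_t=c+\sum_l\lambda_lg_l$ with $\lambda_l\in C$. Put $w_3=-\sum_l\lambda_lz_1^{m-l}z_2^l$. Then
\begin{align}
b_0u_tv_t+b_3w_3+b_4=-\sum_{j\ne l}\lambda_lg_j\,z_1^{m+j-l}z_2^{m-j+l}.
\end{align}
The terms with $j>l$ are divisible by $b_1$, and those with $j<l$ are divisible by $b_2$. This provides $w_1$ and $w_2$.
\item
Expand~\eqref{eq:univ} in powers of $z$ and take the coefficient of $(z_1z_2)^m$. The terms $b_1w_1$ and $b_2w_2$ do not contribute. We obtain
\begin{align}
\bar u\bar v=c-\sum_{j=0}^m\omega_jg_j
\end{align}
where $\omega_j\in C[[x]]$ is the coefficient of $z_1^{m-j}z_2^j$ in $w_3$. Modulo $(x)^{2d+1}$, the right side is the form $c-\sum_j\omega_j(0)g_j$ of degree $2d$. This form lies in $\Lambda(C)$ by~\eqref{eq:span}, and is nonzero since its coefficient $q_{dd}$ is $1$.
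\end{enumerate}
\endproof

\subsection{}
\label{num:sigma}
Choose an open neighborhood $E'$ of $0$ in $E$ with an equation $e$ of the divisor $[0]$ such that $e:E'\to\A^1$ is \'etale. Put $B'=(E')^6$. By~\eqref{eq:chart}, we have $X|_{B'}=B'\times_{\A^6}Y$ for the \'etale map $e\times\cdots\times e:B'\to\A^6$. Consider the map
\begin{align}
\label{eq:basemap}
(x_0,b_0,\cdots,b_4):\A^5_k\to\A^6
\end{align}
given by $y=x_0$ and~\eqref{eq:coeff}. Let $T=\A^5_k\times_{\A^6}B'$, let $o$ be its rational point $(0,0)$, and let $\beta:T\to B$ be the projection. We are in the situation of~\ref{num:setup}. For $V\in\Sm_T$, the set $X_\beta(V)$ consists of the morphisms $V\to Y$ over $\A^6$, where $V$ maps to $\A^6$ through~\eqref{eq:basemap}.

Apply Lemma~\ref{lm:three}\eqref{num:three1} to the universal point of $W$, with $C=\cO(W)$. The resulting solution is a morphism $W\times\A^5_k\to Y$ over $\A^6$, with image above $\Omega$. It defines a morphism of sheaves $\sigma:W_T\to X_\beta$.

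\begin{lemma}
\label{lm:trap}
Let $V\in\Sm_T$, let $f\in X_\beta(V)$, and let $f_0:V\to Y\to M_0$ be the induced morphism. For each connected component $U$ of $V_o$, either $f_0(U)\subset H$ or $f_0(U)\subset\Omega$, and the two cases exclude each other.
\end{lemma}
\proof
The function $f_0^*y=x_0$ vanishes on $U$. By~\eqref{eq:divy}, the closed subsets $f_0^{-1}(D)$ and $f_0^{-1}(H)$ cover $U$. If they met at a point $\zeta\in U$, then by~\eqref{eq:divy} again $x_0$ would lie in the square of the maximal ideal of $\cO_{V,\zeta}$. This is impossible, because $x_0:V\to\A^1$ is smooth. Since $U$ is connected, it maps into $H$ or into $D\setminus H=\Omega\cap\{y=0\}$.
\endproof

\begin{proposition}
\label{prop:r}
There is a morphism of sheaves $r:X_\beta\to i_*W$ such that $r\circ\sigma$ is the restriction map.
\end{proposition}
\proof
Let $V\in\Sm_T$ and $f\in X_\beta(V)$. We define $r(f):V_o\to W$ on each connected component $U$ of $V_o$. If $f_0(U)\subset H$, we let $r(f)|_U$ be the constant map with value $a$.

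Otherwise we have $f_0(U)\subset\Omega$ by Lemma~\ref{lm:trap}. Cover $U$ by affine open subsets $\Spec A$ of $f_0^{-1}(\Omega)$ which meet $U$ and no other component of $V_o$. For such an $A$, the ring $C=A/(x,z)$ is a domain, smooth over $k$, and $f$ is given by a solution $(u,v,w_1,w_2,w_3)$ of~\eqref{eq:univ} in $A$. Here we used that $o$ is the whole fiber of $T$ over the origin of $\A^5_k$. Since $A$ is smooth over $k[x,z]$, there is a canonical isomorphism
\begin{align}
\label{eq:gr}
\operatorname{gr}_{(x)}\big(A/(z)\big)\simeq C[x].
\end{align}
By smoothness of $C$, the surjection onto $C$ from the $(x,z)$-adic completion of $A$ has a section, and any section identifies this completion with $C[[x,z]]$. Lemma~\ref{lm:three}\eqref{num:three2} then shows that Lemma~\ref{lm:initial} applies to $\bar u$ and $\bar v$. The initial form $\ini(\bar u)\in C[x]$ does not depend on the section, as it can be read off in~\eqref{eq:gr}. If $\bar u$ has type $(d,0)$, we define $r(f)$ on $\Spec C$ to be the point $t\in W(C)$ of Lemma~\ref{lm:initial}. For any other type, we define it to be $a$.

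Let $\Spec A_1\to\Spec A$ be a morphism in $\Sm_T$ such that $C_1=A_1/(x,z)$ is a domain. The induced map on the graded rings~\eqref{eq:gr} is $C[x]\to C_1[x]$. The form $\ini(\bar u)$ has the unit $\varepsilon$ among its coefficients, so its image in $C_1[x]$ is nonzero. That image is therefore the initial form of the pullback of $\bar u$. It follows that the type is unchanged by pullback, and that the point $t$ is compatible with pullback. Applied to open immersions, this shows that the local definitions glue to a morphism $U\to W$ independent of the cover. The alternative of Lemma~\ref{lm:trap} is also preserved by pullback, so $r$ is natural in $V$.

Finally, let $t\in W(V)$ and $f=\sigma(t)$. Then $f_0(V)\subset\Omega$ and $u=u_t$. Since $t_d=1$, the initial form of $\bar u$ is obtained from $u_t$ by restricting the $t_j$ to $V_o$. It has type $(d,0)$ with $\varepsilon=1$, and so $r(f)=t|_{V_o}$.
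\endproof

\subsection{}
The variety $X$ does not depend on $W$. It is smooth, projective and geometrically integral of dimension $10$ by Lemma~\ref{lm:X}, and it satisfies the conclusion of Theorem~\ref{thm:univ} for every $W$ by Propositions~\ref{prop:r} and~\ref{prop:retract}. This completes the proof of Theorem~\ref{thm:univ}, and by Proposition~\ref{prop:red} that of Theorem~\ref{thm:main} and Corollary~\ref{cor:CW}.

\begin{remark}
If projectivity is not required, one can take $B=(\A^1\setminus\{1\})^5$ with coordinates $b_0,\cdots,b_4$, let $X$ be the hypersurface~\eqref{eq:univ} over $B$, and let $T\subset\A^5_k$ be the preimage of $B$ under~\eqref{eq:coeff}. The proof of Proposition~\ref{prop:r} then applies with no need for Lemma~\ref{lm:trap}. Solving for $b_4$, we see that the numbered assertions of Theorems~\ref{thm:main} and~\ref{thm:univ} also hold for the complement in $\A^9$ of the hypersurface
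\begin{align}
(1-b_0)(1-b_1)(1-b_2)(1-b_3)(1+b_0uv+b_1w_1+b_2w_2+b_3w_3)=0.
\end{align}
We do not claim that the dimensions of these varieties, or that of $R$, are the smallest possible.
\end{remark}

\end{document}
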